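\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{conclusion}{Conclusion}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A Short Proof of the Spectral Expansion for the Hill Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Veliev's spectral expansion theorem for the Hill
operator with an arbitrary locally integrable complex potential. It rests on
one resolvent estimate that is uniform in the real quasimomentum, and it also
shows that the expansion converges unconditionally.
\end{abstract}

\section{Introduction and Preliminary Facts}

The subject of this paper is the Hill operator $L$ in $L_2(\mathbb{R})$ given by
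\begin{equation}\label{l}
l(y)=-y''+q(x)y,
\end{equation}
where $q$ takes complex values, has period $1$, and
$\|q\|_1=\int_0^1|q|\,dx<\infty$. For real $t$ let $L_t$ be the operator in
$L_2[0,1]$ defined by (\ref{l}) and the conditions
\begin{equation}\label{bc}
y(1)=e^{it}y(0),\qquad y'(1)=e^{it}y'(0).
\end{equation}
Then $\sigma(L)=\bigcup_t\sigma(L_t)$ (see \cite{McG}). Let $\theta(x,\lambda)$
and $\varphi(x,\lambda)$ solve $l(y)=\lambda y$ with Cauchy data $(1,0)$ and
$(0,1)$ at $x=0$. We write $\theta,\theta',\varphi,\varphi'$ for the values of
these solutions and their derivatives at $x=1$. Thus
$\theta\varphi'-\theta'\varphi=1$, and the Hill discriminant is
$F(\lambda)=\theta+\varphi'$.

For real $q$ the expansion in Bloch functions goes back to Gelfand \cite{Gel}
and Titchmarsh \cite{Tit}. For complex $q$ the spectral projections need not be
uniformly bounded. Gasymov \cite{Gas} treated potentials containing only
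positive frequencies. Gesztesy and Tkachenko \cite{GT} characterized the Hill
operators that are spectral of scalar type and derived the expansion for them.
The general case was settled by Veliev \cite[Theorems 7--9]{V}; see also the
survey \cite{V25}. In his expansion certain terms are grouped in brackets near
$t=0,\pi$, and principal values are taken at the essential spectral
singularities (ESS).

The proof in \cite{V} leaves the real axis. It goes around $t=0,\pi$ along
semicircles and expands in a Riesz basis of eigenfunctions of $L_t$. It
justifies term by term integration by the asymptotic formulas of \cite{VD},
which are uniform in complex $t$, and then returns to the real axis pair by
pair. The existence of the integrals requires a separate study, in several
cases, of the normalized eigenfunctions. We know of no other proof, and the
same route is followed in the recent paper \cite{V26} on the Dirac operator.

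Here $t$ stays real, and no Riesz basis theorem or asymptotic formula for the
Bloch eigenvalues and functions is used. We cut the spectrum of $L_t$ by the
fixed lines $\operatorname{Re}\lambda=\pi^2m^2$. For each $t$, all large odd $m$
or all large even $m$ give usable lines, and the projection to the left of such
a line is close to the free one, uniformly in $t$. The expansion then follows by
dominated convergence. Theorems 1--3 below are Theorems 7--9 of \cite{V}, with
small improvements: the function $f$ need not be continuous, the bound
$h<1/(15\pi)$ becomes $h<\pi/2$, and the order of summation is arbitrary.

The tools have known origins. For $t=0,\pi$ the estimate of Lemma 1, and its
proof by integration over a vertical line, are found in Djakov and Mityagin
\cite[Section 2]{DM13}. Lemma 3 is a form of the Bari--Markus argument, applied
to Hill operators in \cite{DM09}. The boundedness of bundle sums and the
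exponent $1-1/r$ in Lemma 4 come from \cite{V}, as does the change of variable
in Theorem 3. What we add is the observation that one elementary estimate covers
all real $t$ and replaces the passage through complex $t$. Everything is proved
below, apart from textbook facts.

We first collect the notation and standard facts in items \textbf{(a)--(d)}.
Section 2 deals with the projections and the ESS, and Section 3 with the
expansion. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2[0,1]$, and
$c$ denotes various positive constants.

\medskip
\textbf{(a) On the eigenvalues and the resolvent of $L_t$.}
The following is classical (see \cite[Chapters I, II]{Nai}). The functions $F$
and $\varphi$ are entire and nonconstant. The spectrum of $L_t$ consists of the
roots of $F(\lambda)=2\cos t$, and the order of a root equals the rank of its
Riesz projection. By variation of constants,
$R_t(\lambda)=(L_t-\lambda)^{-1}$ has the kernel
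\begin{equation}\label{green}
\frac{H(x,\xi,\lambda,t)}{F(\lambda)-2\cos t},
\end{equation}
where $H$ is jointly continuous and is entire in $\lambda$. The adjoint $L_t^*$
is obtained by replacing $q$ with $\overline{q}$.

Let $Z_m=\{n\in\mathbb{Z}:-m/2\le n<m/2\}$; this set consists of the first $m$
terms of the sequence $0,-1,1,-2,2,\dots$. By a \emph{numbering} we mean a
family of continuous, even, $2\pi$-periodic functions $\lambda_n(t)$,
$n\in\mathbb{Z}$, that lists the eigenvalues of each $L_t$ with multiplicity and
satisfies
\begin{equation}\label{num}
\{n:\operatorname{Re}\lambda_n(\pi/2)<\pi^2m^2\}=Z_m
\quad\text{for all large }m.
\end{equation}
Lemma 2 shows that numberings exist, and our results hold for each of them. This
includes the one in \cite{V}, for which
$\lambda_n(\pi/2)=(2\pi n+\pi/2)^2+o(1)$.

\medskip
\textbf{(b) On the eigenfunctions of $L_t$.}
Since $F(\lambda_n(t))=2\cos t$, the bounded function $\lambda_n$ is injective
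on $[0,\pi]$. Hence the set $A_n$ of those $t$ for which $\lambda_n(t)$ is a zero
of $\varphi F'$ is finite in each period. The countable set $A=\bigcup_nA_n$ is
ignored in all integrals. For $t\notin A_n$ the eigenvalue $\lambda_n(t)$ is
simple. Let $\Psi_{n,t}$ and $\Psi_{n,t}^*$ be normalized eigenfunctions of
$L_t$ and $L_t^*$ for $\lambda_n(t)$ and $\overline{\lambda_n(t)}$, and put
$\alpha_n(t)=(\Psi_{n,t},\Psi_{n,t}^*)$. The Riesz projection of $\lambda_n(t)$
is
\begin{equation}\label{P}
P_n(t)g=\frac{(g,\Psi_{n,t}^*)}{\alpha_n(t)}\,\Psi_{n,t},\qquad
\|P_n(t)\|=\frac1{|\alpha_n(t)|}.
\end{equation}
Taking the residue in (\ref{green}), we see that its kernel is
\begin{equation}\label{res}
-H(x,\xi,\lambda_n(t),t)/F'(\lambda_n(t)),
\end{equation}
which is continuous for $t\notin A_n$.

\medskip
\textbf{(c) On the ESS.} The following notion is due to Veliev \cite{V}.

\begin{definition}
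A number $\Lambda$ is an ESS if $\Lambda=\lambda_n(t_0)$ for some $n$ and $t_0$
such that $1/|\alpha_n|$ is integrable over no neighborhood of $t_0$.
\end{definition}

For any $\Lambda\in\sigma(L_{t_0})$ the finite set
$\mathbb{T}(\Lambda)=\{n:\lambda_n(t_0)=\Lambda\}$ will be called a
\emph{bundle} at $t_0$.

\medskip
\textbf{(d) On the Gelfand transform.}
Throughout, $f\in L_2(\mathbb{R})$ has compact support. Put
$f_t(x)=\sum_kf(x+k)e^{-ikt}$. The sum is finite, $\|f_t\|$ is bounded, and for
any interval $I$ of length $2\pi$
\begin{equation}\label{gel}
f(x)=\frac1{2\pi}\int_If_t(x)\,dt,\qquad f_t(x+1)=e^{it}f_t(x).
\end{equation}
Every function $g_t$ on $[0,1]$ attached to the quasimomentum $t$ is extended to
$\mathbb{R}$ by the same rule $g_t(x+1)=e^{it}g_t(x)$. For a square integrable
family $g_t$, $t\in Y\subset I$, Parseval's equality for Fourier series in $t$
gives
\begin{equation}\label{pars}
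\int_{\mathbb{R}}\Big|\int_Yg_t(x)\,dt\Big|^2dx
=\int_0^1\sum_k\Big|\int_Ye^{ikt}g_t(x)\,dt\Big|^2dx
=2\pi\int_Y\|g_t\|^2dt.
\end{equation}
The terms of the expansion are
\begin{equation}\label{u}
u_n(x,t)=(P_n(t)f_t)(x)=a_n(t)\Psi_{n,t}(x),\qquad
a_n(t)=\frac1{\alpha_n(t)}\int_{\mathbb{R}}f\,\overline{\Psi_{n,t}^*}\,dx.
\end{equation}
For finite $J\subset\mathbb{Z}$ put $u_J=\sum_{n\in J}u_n$. We call $u_J$
\emph{summable} on $Y$ if $\int_Y\sup_x|u_J(x,t)|\,dt<\infty$. In that case
$\int_Yu_J\,dt$ converges absolutely for every $x$ and is a bounded function of
$x$.

\section{Projections and ESS}

Let $0<h\le\pi/2$. We call a positive integer $m$ a \emph{cut} at $t$ if
\[
\operatorname{dist}(t+\pi m,\,2\pi\mathbb{Z})\ge h.
\]
In that case exactly $m$ integers $n$ satisfy $|2\pi n+t|<\pi m$. Let $S_m^0(t)$
be the orthogonal projection onto the span of the corresponding functions
$e_n(x)=e^{i(2\pi n+t)x}$.

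\begin{lemma}
There are $M\ge2$ and $c$, depending only on $q$ and $h$, with the following
property. If $m\ge M$ is a cut at $t$, then $L_t$ has no eigenvalue on the line
$\operatorname{Re}\lambda=\pi^2m^2$ and exactly $m$ eigenvalues, with
multiplicity, to the left of it. Their total Riesz projection $S_m(t)$ satisfies
\begin{equation}\label{main}
\|S_m(t)-S_m^0(t)\|\le c\,\frac{\ln m}{m}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu_n=(2\pi n+t)^2$ and $s_k=s_k(\lambda)=\sum_n|\mu_n-\lambda|^{-k}$. For
$g\in L_1[0,1]$ and $\lambda\notin\{\mu_n\}$, the solution of
$-y''-\lambda y=g$ satisfying (\ref{bc}) is
$R^0g=\sum_n(\mu_n-\lambda)^{-1}(g,e_n)e_n$. Since $|e_n(x)|=1$,
\[
\|R^0\|_{L_1\to C}\le s_1,\qquad
\|R^0\|_{L_2\to C}\le\sqrt{s_2},\qquad
\|R^0\|_{L_1\to L_2}\le\sqrt{s_2}.
\]
For $g\in L_2[0,1]$ the equation $(L_t-\lambda)y=g$ is equivalent to the equation
$y=R^0g-R^0(qy)$ in $C[0,1]$. If $\|q\|_1s_1\le1/2$, the latter has a unique
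solution, and $\max|y|\le2\sqrt{s_2}\,\|g\|$. Estimating $R^0(qy)$ in $L_2$, we
conclude that
\begin{equation}\label{R}
\lambda\notin\sigma(L_t)\ \text{ and }\
\|R_t(\lambda)-R^0\|\le2\|q\|_1s_2(\lambda)
\quad\text{if }\|q\|_1s_1(\lambda)\le\tfrac12.
\end{equation}

Let $\beta=\pi^2m^2$. Then $\mu_n-\beta$ is the product of the two numbers
$2\pi n+t\pm\pi m$, one of which has modulus at least $\pi m$. Both run through
the progression $V=t+\pi m+2\pi\mathbb{Z}$, which avoids $(-h,h)$. Therefore
\begin{equation}\label{s}
s_1(\beta)\le2\sum_{v\in V}\frac1{|v|\max(|v|,\pi m)}\le c\,\frac{\ln m}{m}
\qquad(m\ge2),
\end{equation}
where $c$ depends only on $h$. Choose $M$ so that $\|q\|_1s_1(\beta)\le1/2$ for
all cuts $m\ge M$.

On the line $\operatorname{Re}\lambda=\beta$ we have
$|\mu_n-\lambda|\ge|\mu_n-\beta|$. On a semicircle $|\lambda-\beta|=\rho$,
$\operatorname{Re}\lambda\le\beta$, with $\rho\ge2\beta$ we have, because
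$\mu_n\ge0$,
\[
|\mu_n-\lambda|\ge\max(|\mu_n-\beta|,\rho/2).
\]
So (\ref{R}) applies on the line and on all these semicircles. Hence only
finitely many eigenvalues lie to the left of the line, and $S_m(t)-S_m^0(t)$ is
the integral of $-(2\pi i)^{-1}(R_t(\lambda)-R^0)$ over the boundary of any of
the corresponding half-discs. The contribution of the semicircle vanishes as
$\rho\to\infty$, since on it
$\rho s_2\le2s_1\le2\sum_n\min(|\mu_n-\beta|^{-1},2/\rho)\to0$. Thus
\[
\|S_m(t)-S_m^0(t)\|\le\frac{\|q\|_1}{\pi}\sum_n\int_{-\infty}^{\infty}
\frac{d\eta}{(\mu_n-\beta)^2+\eta^2}=\|q\|_1s_1(\beta)\le\frac12.
\]
Together with (\ref{s}) this gives (\ref{main}). Finally, two projections at
distance less than $1$ have equal ranks, because each is injective on the range
of the other. So $S_m(t)$ has rank $m$.
\end{proof}

\begin{lemma}
Numberings exist. For each numbering and each $h$, the number $M$ can be
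increased so that
\begin{equation}\label{Z}
\{n:\operatorname{Re}\lambda_n(t)<\pi^2m^2\}=Z_m
\quad\text{whenever $m\ge M$ is a cut at $t$.}
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma 1 with $h=\pi/2$. The lines with large odd $m$ for $t\in[0,\pi/2]$,
and those with large even $m$ for $t\in[\pi/2,\pi]$, divide the eigenvalues into
finite groups of constant size. By Rouch\'e's theorem each group depends
continuously on $t$. A continuous unordered tuple of complex numbers on a real
interval can be listed by continuous functions
\cite[Chapter II, Theorem 5.2]{Kato}. Join the functions from the two intervals
at $\pi/2$, label them $0,-1,1,\dots$ in the order of their real parts at
$\pi/2$, and extend them evenly and periodically. Then (\ref{num}) holds by
Lemma 1.

For any $h$, the points $t\in[0,\pi]$ at which $m$ is a cut form an interval
containing $\pi/2$. If $m\ge M$, no $\lambda_n(t)$ meets the line
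$\operatorname{Re}\lambda=\pi^2m^2$ while $t$ is in this interval. So (\ref{Z})
follows from (\ref{num}) by continuity.
\end{proof}

From now on we fix a numbering and $h\in(0,\pi/2)$. We split $I=(-h,2\pi-h]$
into
\[
U_0=(-h,h),\qquad U_\pi=(\pi-h,\pi+h),\qquad E=I\setminus(U_0\cup U_\pi).
\]
The cuts are the odd $m$ on $U_0$, the even $m$ on $U_\pi$, and all $m$ on $E$.
Given an integer $N\ge0$, let $m_0<m_1<\cdots$ be the cuts at $t$ that exceed
$2N$. The sets $J_0=Z_{m_0}$ and $J_k=Z_{m_k}\setminus Z_{m_{k-1}}$, $k\ge1$,
are the \emph{brackets} at $t$. Explicitly, they are
\[
\begin{array}{lll}
\{|n|\le N\} & \text{and }\ \{n\},\ |n|>N, & \text{for }t\in E,\\[2pt]
\{|n|\le N\} & \text{and }\ \{n,-n\},\ n>N, & \text{for }t\in U_0,\\[2pt]
\{-N-1\le n\le N\} & \text{and }\ \{n,-n-1\},\ n>N, & \text{for }t\in U_\pi.
\end{array}
\]

\begin{lemma}
Let $2N\ge M$. For $t\in I\setminus A$ put $\Pi_k=\sum_{n\in J_k}P_n(t)$. Then
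for every $g\in L_2[0,1]$ the series $\sum_k\Pi_kg$ converges unconditionally to
$g$. All its finite subsums have norm at most $c\|g\|$, where $c$ does not depend
on $t$ or $g$.
\end{lemma}

\begin{proof}
By (\ref{Z}), $\Pi_0+\dots+\Pi_k=S_{m_k}(t)$. Define $\Pi_k^0$ by
$\Pi_0^0+\dots+\Pi_k^0=S_{m_k}^0(t)$. These are orthogonal projections with
mutually orthogonal ranges. By (\ref{main}), the numbers
$d_k=\|\Pi_k-\Pi_k^0\|$ satisfy $\sum_kd_k^2\le d^2$ with $d$ independent of $t$.
Put $g_k=\Pi_kg$. From $\|g_k\|\le\|\Pi_k^0g\|+d_k\|g\|$ we get
$(\sum_k\|g_k\|^2)^{1/2}\le(1+d)\|g\|$. Since $\Pi_k$ is a projection,
\[
g_k=\Pi_k^0g_k+(\Pi_k-\Pi_k^0)g_k.
\]
Sum this over a finite set $K$, using orthogonality for the first terms and the
Schwarz inequality for the second:
\[
\Big\|\sum_{k\in K}g_k\Big\|\le(1+d)\Big(\sum_{k\in K}\|g_k\|^2\Big)^{1/2}
\le(1+d)^2\|g\|.
\]
This proves the bound and the unconditional convergence. By (\ref{main}) the sum
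is $\lim S_{m_k}(t)g=\lim S_{m_k}^0(t)g=g$.
\end{proof}

It remains to see which single terms can be integrated in $t$.

\begin{lemma}
$(a)$ Every ESS is a multiple eigenvalue of $L_0$ or $L_\pi$.

$(b)$ The term $u_n$ is summable on every compact set $Y$ such that
$\lambda_n(Y)$ contains no ESS.

$(c)$ If $J$ is a finite union of bundles at $t_0\in\{0,\pi\}$, then $u_J$ is
summable on $U_{t_0}$.
\end{lemma}

\begin{proof}
Let $\Lambda=\lambda_n(t_0)$ have multiplicity $r$, where $t_0$ is any real
number. Take a small circle around $\Lambda$. For $t$ near $t_0$ the function
$|F(\lambda)-2\cos t|$ is bounded below on this circle. By Rouch\'e's theorem
the circle encloses $r$ eigenvalues, namely $\lambda_k(t)$ with
$k\in\mathbb{T}(\Lambda)$. Integrating (\ref{green}) over it, we find that
\begin{equation}\label{bundle}
\sum_{k\in\mathbb{T}(\Lambda)}P_k(t)\ \text{ has a uniformly bounded kernel
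for $t$ near $t_0$.}
\end{equation}

$(a)$ By (\ref{P}) and (\ref{bundle}), a simple eigenvalue is not an ESS. For
any $r$, Taylor's formula gives
$|F'(\lambda)|\ge c\,|F(\lambda)-F(\Lambda)|^{1-1/r}$ near $\Lambda$. So by
(\ref{P}) and (\ref{res}), for $t$ near $t_0$,
\[
\frac1{|\alpha_n(t)|}\le\frac{c}{|F'(\lambda_n(t))|}
\le\frac{c}{|\cos t-\cos t_0|^{1-1/r}}.
\]
The right side is integrable near $t_0$ if $\sin t_0\ne0$.

$(b)$ Fix $\zeta$ with $F(\zeta)\notin[-2,2]$. By (\ref{green}) the kernel of
$R_t(\zeta)$ is bounded uniformly in $t\in Y$. Hence so is the function
$\Psi_{n,t}=(\lambda_n(t)-\zeta)R_t(\zeta)\Psi_{n,t}$. Thus
$|u_n(x,t)|\le c/|\alpha_n(t)|$, and this bound is integrable over $Y$ by
Definition 1 and compactness.

$(c)$ Use (\ref{bundle}) near $t_0$, and $(a)$, $(b)$ on the rest of
$\overline{U_{t_0}}$.
\end{proof}

\section{Spectral expansion}

All forms of the expansion come from the following statement on term by term
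integration.

\begin{proposition}
Let $2N\ge M$ and let $Y\subset I$ be measurable. For $\nu=1,2,\dots$ let
$X_\nu(t)$ be a finite union of brackets at $t$, piecewise constant in $t\in Y$.
Suppose that for each $t\in Y$ every integer belongs to $X_\nu(t)$ for all large
$\nu$. Then
\[
\int_Yu_{X_\nu(t)}(x,t)\,dt\longrightarrow\int_Yf_t(x)\,dt
\quad\text{in }L_2(\mathbb{R}).
\]
\end{proposition}

\begin{proof}
By Lemma 3, the norms $\|f_t-u_{X_\nu(t)}(\cdot,t)\|$ are bounded uniformly in
$\nu$ and $t\in Y\setminus A$, and tend to zero for each such $t$. Apply
(\ref{pars}) and the dominated convergence theorem.
\end{proof}

Call $N$ \emph{admissible} if, for $t_0=0$ and $t_0=\pi$, every bracket at $t_0$
is a union of bundles at $t_0$. By (\ref{Z}) every $N\ge M/2$ is admissible. So
is the number $N(h)$ of \cite{V}, which is chosen so that each pair of
eigenvalues is separated from all the others.

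\begin{theorem}
Let $f\in L_2(\mathbb{R})$ have compact support, let $0<h<\pi/2$, and let $N$ be
admissible. Then
\begin{equation}\label{e0}
f=\frac1{2\pi}\Big(\int_Ef_t\,dt+\int_{U_0}f_t\,dt+\int_{U_\pi}f_t\,dt\Big),
\end{equation}
where, with $u_n=a_n(t)\Psi_{n,t}(x)$,
\begin{align}
\int_Ef_t\,dt&=\sum_{n\in\mathbb{Z}}\int_Eu_n\,dt,\label{e1}\\
\int_{U_0}f_t\,dt&=\int_{U_0}\sum_{|n|\le N}u_n\,dt
+\sum_{n>N}\int_{U_0}(u_n+u_{-n})\,dt,\label{e2}\\
\int_{U_\pi}f_t\,dt&=\int_{U_\pi}\sum_{n=-N-1}^{N}u_n\,dt
+\sum_{n>N}\int_{U_\pi}(u_n+u_{-n-1})\,dt.\label{e3}
\end{align}
Each integral converges absolutely for every $x$, and the series converge
unconditionally in $L_2(a,b)$ for every bounded interval $(a,b)$. For each
bracket $J$ at $t_0\in\{0,\pi\}$ we have, uniformly in $x$,
\begin{equation}\label{pv}
\int_{U_{t_0}}u_J\,dt
=\lim_{\delta\to0}\sum_{n\in J}\int_{\delta<|t-t_0|<h}u_n\,dt.
\end{equation}
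If $n\in J$ and $\lambda_n(t_0)$ is not an ESS, then $u_n$ and
$u_{J\setminus\{n\}}$ can be integrated over $U_{t_0}$ separately.
\end{theorem}

\begin{proof}
Equality (\ref{e0}) is (\ref{gel}). By Lemma 4 all the integrands on the right of
(\ref{e1})--(\ref{e3}) and on both sides of (\ref{pv}) are summable. This gives
the absolute convergence and (\ref{pv}). The last assertion follows from
Lemma 4$(a)$, $(b)$.

Let $2N\ge M$. Apply Proposition 1 to $Y=E$, $U_0$, $U_\pi$, taking for $X_\nu$
the union of the first $\nu$ brackets in an arbitrary enumeration. We obtain
(\ref{e1})--(\ref{e3}) in any order of summation, with the terms $|n|\le N$ of
(\ref{e1}) grouped together. Opening this group, or passing to a smaller
admissible $N$, only splits one term into finitely many integrals of summable
functions.
\end{proof}

This is Theorem 7 of \cite{V}, including the assertions of Theorems 3, 5 and 6
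to which it refers. There the left sides of (\ref{e2}) and (\ref{e3}) are written
as integrals over semicircles with the same endpoints. The values are the same,
since $f_t(x)$ is a trigonometric polynomial in $t$.

For the compact form of the expansion we let the quasimomentum run over the
whole line, as in \cite{V}.

\begin{notation}
For $\tau=2\pi n+t$ with $t\in I$ put $\lambda(\tau)=\lambda_n(t)$ and
$u(x,\tau)=u_n(x,t)$. If $\Lambda\in\sigma(L_{t_0})$ is an ESS,
$t_0\in\{0,\pi\}$, its singular quasimomenta are the points $2\pi n+t_0$ with
$n\in\mathbb{T}(\Lambda)$. Let $B_\Lambda(\delta)$ be the union of their open
$\delta$-neighborhoods, and let $B(h)$ be the union of $B_\Lambda(h)$ over all
ESS. Put
\[
p.v.\!\int_{B_\Lambda(h)}
=\lim_{\delta\to0}\int_{B_\Lambda(h)\setminus B_\Lambda(\delta)},\qquad
\int_{\mathbb{R}\setminus B(h)}
=\lim_{\omega\to\infty}\int_{[-\omega,\omega]\setminus B(h)},
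\]
where $\omega$ runs over the numbers with
$\operatorname{dist}(\omega,\pi\mathbb{Z})\ge h$.
\end{notation}

The condition on $\omega$ ensures that the truncation does not break a bracket.
It makes explicit the sense in which the integral arises in \cite{V}: there it
is assembled from the series (\ref{e1})--(\ref{e3}), whose pairs are kept
together even in the absence of an ESS (see \cite[Conclusion 1]{V}).

\begin{theorem}
For $f$ and $h$ as in Theorem 1,
\begin{equation}\label{c1}
f(x)=\frac1{2\pi}\int_{\mathbb{R}\setminus B(h)}u(x,\tau)\,d\tau
+\frac1{2\pi}\sum_\Lambda p.v.\!\int_{B_\Lambda(h)}u(x,\tau)\,d\tau,
\end{equation}
where $\Lambda$ runs over the ESS. All limits exist in $L_2(a,b)$ for every
bounded interval $(a,b)$, and the series converges there unconditionally.
\end{theorem}

\begin{proof}
Take $2N\ge M$. By Lemma 4, the term of the series corresponding to $\Lambda$
equals $\int_{U_{t_0}}u_{\mathbb{T}(\Lambda)}\,dt$. The bundle of an ESS has at
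least two elements and lies in one bracket. So, with finitely many exceptions, it
is one of the pairs in (\ref{e2}) or (\ref{e3}). Apart from these exceptions the
series consists of subseries of (\ref{e2}) and (\ref{e3}), and therefore it
converges unconditionally.

If $\omega$ is large and $\operatorname{dist}(\omega,\pi\mathbb{Z})\ge h$, the
set $X_\omega(t)=\{n:|2\pi n+t|\le\omega\}$ is a union of brackets at $t$, and it
is constant on $U_0$ and on $U_\pi$. Hence
\[
\int_Iu_{X_\omega(t)}\,dt=\int_{[-\omega,\omega]\setminus B(h)}u\,d\tau
+\sum_{B_\Lambda(h)\subset[-\omega,\omega]}p.v.\!\int_{B_\Lambda(h)}u\,d\tau,
\]
where the first integral on the right converges absolutely by Lemma 4$(a)$,
$(b)$. As $\omega\to\infty$, the left side tends to $2\pi f$ by Proposition 1,
and the last sum tends to the sum of the whole series. So the remaining integral
converges too, and (\ref{c1}) holds.
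\end{proof}

Finally we pass to the variable $\lambda$. Orient each arc $\lambda_n([0,\pi])$
by increasing $t$. For $\lambda\in\sigma(L)$ put
$p(\lambda)=\sqrt{4-F^2(\lambda)}\ge0$ and
\begin{gather*}
\Phi_\pm(x,\lambda)=\varphi\,\theta(x,\lambda)
+\tfrac12\big(\varphi'-\theta\pm ip(\lambda)\big)\varphi(x,\lambda),\qquad
F_\pm(\lambda,f)=\int_{\mathbb{R}}f\,\Phi_\pm\,dx,\\
\Phi(x,\lambda)=
\frac{\Phi_+(x,\lambda)F_-(\lambda,f)+\Phi_-(x,\lambda)F_+(\lambda,f)}
{\varphi\,p(\lambda)}.
\end{gather*}

\begin{theorem}
For $f$ and $h$ as in Theorem 1,
\begin{equation}\label{c2}
f(x)=\frac1{2\pi}\int_{\sigma(L)\setminus\lambda(B(h))}\Phi(x,\lambda)\,d\lambda
+\frac1{2\pi}\sum_\Lambda
p.v.\!\int_{\lambda(B_\Lambda(h))}\Phi(x,\lambda)\,d\lambda.
\end{equation}
Here the integrals are the limits of the integrals over the images, under
$\lambda(\cdot)$, of the sets in Notation 1, with $\omega=2\pi k+h$,
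$k\in\mathbb{N}$. The convergence is as in Theorem 2.
\end{theorem}

\begin{proof}
For $z\in\mathbb{C}$ let
$y_t(x,z)=\varphi(1,z)\theta(x,z)+(e^{it}-\theta(1,z))\varphi(x,z)$. By the
Wronskian identity,
\begin{equation}\label{y}
y_t(1,z)=e^{it}y_t(0,z),\qquad
y_t'(1,z)-e^{it}y_t'(0,z)=e^{it}\big(F(z)-2\cos t\big).
\end{equation}
Let $t\in(0,\pi)\setminus A_n$ and $\lambda=\lambda_n(t)$. Then
$p(\lambda)=2\sin t$, $\Phi_\pm=y_{\pm t}(\cdot,\lambda)$ and
$\Phi_\pm(0,\lambda)=\varphi\ne0$. So $\Phi_\pm$ and $\overline{\Phi_\mp}$ are
eigenfunctions of $L_{\pm t}$ and $L_{\pm t}^*$. Green's formula and (\ref{y})
give
\[
(z-\lambda)\int_0^1y_t(x,z)\Phi_-(x,\lambda)\,dx
=-\varphi(1,\lambda)\big(F(z)-F(\lambda)\big).
\]
Dividing by $z-\lambda$ and letting $z\to\lambda$, we obtain the classical
identity $\int_0^1\Phi_+\Phi_-\,dx=-\varphi F'(\lambda)$. By (\ref{u}), therefore,
$u_n(x,\pm t)=-\Phi_\pm F_\mp/(\varphi F'(\lambda))$. Since
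$F'(\lambda)\lambda_n'(t)=-p(\lambda)$, this yields
\begin{equation}\label{ch}
u_n(x,t)+u_n(x,-t)=\Phi(x,\lambda_n(t))\,\lambda_n'(t).
\end{equation}
Up to finitely many points, the sets $B_\Lambda(h)\setminus B_\Lambda(\delta)$
and $[-\omega,\omega]\setminus B(h)$ with $\omega=2\pi k+h$ are invariant under
the reflection $t\mapsto-t\pmod{2\pi}$ with $n$ fixed. Also, different arcs
$\lambda_n([0,\pi])$ meet only at zeros of $F'$. So by (\ref{ch}) the integral of
$u$ over each of these sets equals the integral of $\Phi$ over its image, and
(\ref{c2}) follows from (\ref{c1}).
\end{proof}

\begin{conclusion}
The brackets are determined by the free operator. For $q=0$ and $t=\pi m$ the
line $\operatorname{Re}\lambda=\pi^2m^2$ passes through a double eigenvalue. This
cut is therefore lost for $t$ near $\pi m$, and the two terms that it separates
elsewhere merge into one bracket. The convergence of the bracketed series is
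independent of the ESS, which matter only when a given bracket is to be opened.
\end{conclusion}

\end{document}
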